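# The adaptive Wynn algorithm without a compact parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freise, Gaffke and Schwabe proved that the adaptive Wynn algorithm in a generalized linear model gives consistent, asymptotically normal estimates and asymptotically D-optimal designs, provided that estimation is confined to a known compact set containing the true parameter. We remove this assumption. The conclusions hold for the unrestricted maximum likelihood estimator (MLE) in every model with concave log-likelihood, and in every binary model whose link distribution has all moments finite. For arbitrary links they hold with rapidly expanding parameter sets. In the two-parameter logit, probit and complementary log-log models we also remove compactness of the design region. Finally, we give a heavy-tailed link for which the unrestricted MLE diverges with positive probability, so some condition is necessary.

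## 1. Setting and previous results

Let $\mathcal X$ be a compact metric space and let $f:\mathcal X\to\mathbb R^p$ be continuous. Consider an exponential family with densities $e^{\tau y-b(\tau)}$ with respect to a measure $\nu$, where $\tau$ ranges over an open interval $J$ and $b''>0$. The inverse link $G:I\to b'(J)$ is $C^1$ on an open interval $I$, with $G'>0$. Put
$$\tau(t)=(b')^{-1}(G(t)),\qquad q_t(y)=e^{\tau(t)y-b(\tau(t))},\qquad w(t)=\frac{G'(t)^2}{b''(\tau(t))}.$$
This is the model class of [5]. We use the full parameter space
$$\Theta=\{\theta\in\mathbb R^p: f(x)^\top\theta\in I\text{ for all }x\in\mathcal X\}.$$
It is open and convex, and equals $\mathbb R^p$ when $I=\mathbb R$. The true parameter is an arbitrary $\theta^*\in\Theta$.

The responses $Y_i$ are adapted to a filtration $(\mathcal F_i)$, and the design points $x_i$ are predictable. Write $f_i=f(x_i)$. Given $\mathcal F_{i-1}$, the response $Y_i$ has density $q_{f_i^\top\theta^*}$. Define
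$$\ell_n(\theta)=\sum_{i\le n}\log\frac{q_{f_i^\top\theta}(Y_i)}{q_{f_i^\top\theta^*}(Y_i)},\qquad M_n(\theta)=\sum_{i\le n}w(f_i^\top\theta)f_if_i^\top .$$
The *adaptive Wynn algorithm* starts from $f_1,\dots,f_{n_0}$ spanning $\mathbb R^p$. For $n\ge n_0$ it computes an estimate $\theta_n\in\Theta$ and chooses
$$x_{n+1}\in\arg\max_{x\in\mathcal X}\ w(f(x)^\top\theta_n)\,f(x)^\top M_n(\theta_n)^{-1}f(x).\tag{1}$$
Ties are broken in any measurable way. Let $M_*$ be the unique information matrix, per observation, of a locally D-optimal design at $\theta^*$. The D-efficiency after $n$ steps is
$$\mathrm{eff}_n=n^{-1}\big(\det M_n(\theta^*)/\det M_*\big)^{1/p}\le1 .$$

**Previous results.** Wynn [16] treated linear models. Pronzato [12] treated finite $\mathcal X$ with a compact parameter set. Freise, Gaffke and Schwabe [5] allowed compact $\mathcal X$. For the MLE over a fixed compact set $\Theta_0\ni\theta^*$, they proved strong consistency and asymptotic D-optimality. They also proved asymptotic normality when $G$ is $C^2$ and $\theta^*$ is interior to $\Theta_0$. They describe compactness of the parameter space as "somewhat disturbing but, presently, indispensable".

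The later extensions known to me all keep this assumption. They concern least squares estimation [6], a $p$-step-ahead algorithm [7], and general optimality criteria on finite design spaces (Li and Zhao [10]). Results without compactness exist for sequential designs with one unknown parameter (Ying and Wu [17], Chang and Ying [2]). The general consistency theorems of Lai and Wei [9] and Chen, Hu and Ying [3] assume growth of the smallest eigenvalue of $\sum f_if_i^\top$.

That growth is the difficulty here. In [5], compactness bounds the weights $w(f_i^\top\theta_n)$ above and below, and growth follows for every sequence $\theta_n$. Without compactness this is false. In the logistic model with $f(x)=x\in[0,1]$, the sequence $\theta_n=2^n$ gives $\sum x_i^2<\infty$. The estimator and the design must therefore be analysed together.

## 2. New results

Call the procedure **efficient** if both of the following hold.

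* Almost surely, $|\theta_n-\theta^*|=O(\sqrt{\log n/n})$ and $M_n(\theta_n)/n\to M_*$.
* If $G$ is $C^2$, then $\mathrm{eff}_n=1-O(\sqrt{\log n/n})$ almost surely, and $\sqrt n(\theta_n-\theta^*)\Rightarrow N(0,M_*^{-1})$.

**Theorem 1 (arbitrary links).** *Suppose that, almost surely,*
$$\max\{-\ell_n(\theta_n),0\}+\log(1+|\theta_n|)=o(n^{1/3}).\tag{2}$$
*Then $\theta_n\to\theta^*$ and $M_n(\theta_n)/n\to M_*$ almost surely. If also $\ell_n(\theta_n)\ge-O(\log n)$ almost surely and $\nabla\ell_n(\theta_n)=o_P(\sqrt n)$, the procedure is efficient. In particular, it is efficient in these cases:*

(a) *$\theta_n$ is an MLE over a compact set $\Theta_n\subset\Theta$, where the interiors of the $\Theta_n$ increase to $\Theta$ and $\max_{\theta\in\Theta_n}\log(1+|\theta|)=o(n^{1/3})$.*

(b) *$I=\mathbb R$, and $\theta_n$ maximizes $\ell_n(\theta)-\rho|\theta|^2$ over $\mathbb R^p$ for a fixed $\rho>0$.*

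Neither (a) nor (b) needs prior information about $\theta^*$. The MLE over a fixed compact set containing $\theta^*$, as in [5], satisfies (2) trivially.

We turn to the unrestricted MLE. Say that $y$ *points right* if $\sup I=\infty$ and $t\mapsto q_t(y)$ is increasing on $I$. Say that $y$ *points left* if $\inf I=-\infty$ and this function is decreasing. The first $n$ observations are *separated* if there is $v\ne0$ such that, for all $i\le n$, $Y_i$ points right when $f_i^\top v>0$ and points left when $f_i^\top v<0$. Otherwise they *overlap*. For binary data this is the usual notion [1]. At times $n\ge n_0$, separated data have no MLE.

Our tail condition is the following.

**(T)** For $\nu$-almost every $y$: if $\sup I=\infty$ and $y$ does not point right, then $\log q_t(y)/\log t\to-\infty$ as $t\to\infty$. The symmetric condition holds on the left.

Condition (T) holds whenever $\log q_t(y)$ is concave in $t$. This covers all canonical links, probit and complementary log-log. It also holds in binary models where $G$ is a distribution function with all moments finite.

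**Theorem 2 (unrestricted MLE).** *Assume (T). Until the data overlap, let $\theta_n$ be arbitrary in some fixed compact subset of $\Theta$, for example a constant initial guess. Afterwards let $\theta_n$ be an MLE over all of $\Theta$. If the supremum of $\ell_n$ is not attained, which is possible only when $I\ne\mathbb R$, take a point where $\ell_n$ is within $1$ of it. Then overlap occurs almost surely, the MLE exists for all large $n$, and the procedure is efficient.*

Next we drop compactness of $\mathcal X$ in the classical quantal response model, where (1) is the one-step D-optimal rule underlying Neyer's sensitivity test [11].

**Theorem 3 (no compactness at all).** *Let $\mathcal X=\mathbb R$, $f(x)=(1,x)^\top$, and let the response be binary with success probability $G(\alpha^*+\beta^*x)$, where $\beta^*\neq0$. Suppose $G$ is a $C^2$ distribution function, $G'>0$, $\log G$ and $\log(1-G)$ are concave, and $w(t)=O(|t|^{-3})$ as $|t|\to\infty$.*

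*Use any predictable design up to an almost surely finite stopping time $T$ at which the data overlap. For $n\ge T$, let $\theta_n=(\alpha_n,\beta_n)$ be an MLE over $\mathbb R^2$. If $\beta_n\ne0$, use (1). If $\beta_n=0$, so that the criterion in (1) tends to infinity with $|x|$, take any $x_{n+1}$ with $|x_{n+1}|\ge2\max_{i\le n}|x_i|$. Then the design points are almost surely bounded and the procedure is efficient.*

The logit, probit and complementary log-log links satisfy these assumptions.

**Theorem 4 (some condition is necessary).** *There are a binary model with smooth $G$, $f(x)=(1,x)^\top$ and $\mathcal X=[-1,2]$, and a starting design, with the following property. Run (1) with the unrestricted MLE. For every $\theta^*\in\mathbb R^2$, with positive probability the MLE exists for all $n\ge n_0$ and $\liminf n^{-1}\log|\theta_n|\ge1/4$.*

Thus (T) cannot be omitted from Theorem 2, and the growth condition in (2) cannot be relaxed to $\log(1+|\theta_n|)=O(n)$. I do not claim that the exponent $1/3$ is sharp. The unrestricted MLE for polynomial-tailed links, such as the Cauchy link, is not settled here, although Theorem 1 applies to those links.

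**Conventions.** Positive constants $c,C$ may change from line to line. In almost sure statements they may depend on the sample path, but never on $n$ or $\theta$. We write $\preceq$ for the Loewner order. For positive definite $M$, the relations $v^\top M^{-1}v\le d$ and $vv^\top\preceq dM$ are equivalent. Put
$$S_n=\sum_{i\le n}f_if_i^\top,\qquad D_n(u)=\sum_{i\le n}\min\{1,(f_i^\top u)^2\}.$$
If the $f_i$ are bounded, a term-by-term comparison gives
$$D_n(u)\ge c\min\{1,|u|^2\}\,\lambda_{\min}(S_n).\tag{3}$$

## 3. A good fit forces exploration

The following deterministic lemma is the main step. It shows that if the estimates fit most past design points, then the greedy rule explores every direction. It needs no bound on the weights at badly fitted points. The binning in Step 1 adapts a pigeonhole argument of Russo and Van Roy [13], and the determinant potential is classical [9].

**Lemma 1.** *Let $(f_i)$ be bounded in $\mathbb R^p$, let $K\ge1$, and let $(a_n)$ be nondecreasing with $\log(2+n)\le a_n=o(n^{1/3})$. For each large $n$, let a vector $u_n$, a positive definite matrix $M_n$ and a number $d_n>0$ be given. Call an index $i\ge1$ "$n$-good" if $|f_i^\top u_n|\le1$, and put*
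$$V_n=\sum_{i\le n,\ i\ n\text{-good}}f_if_i^\top .$$
*Assume, for all large $n$:*

(i) $D_n(u_n)\le a_n$ *and* $|u_n|\le e^{a_n}$.

(ii) $V_n\preceq KM_n$ *and* $M_n\preceq KV_n+a_nd_nM_n$.

(iii) *$f_i^\top M_n^{-1}f_i\le Kd_n$ for every $n$-good $i$, including $i>n$. If $n+1$ is $n$-good, then $d_n\le Kf_{n+1}^\top M_n^{-1}f_{n+1}$.*

*Then $\lambda_{\min}(S_n)/n^{1/3}\to\infty$.*

**Proof.** *Step 1: a long run of good indices.* Fix a large $N$, and put $a=a_{2N}$ and $\varepsilon=e^{-2a}/2$. Start with $\lceil2a\rceil$ empty bins. For a bin $B$ let
$$Q_B=\varepsilon\,\mathrm{Id}+\sum_{j\in B}f_jf_j^\top .$$
Process $i=1,\dots,2N$ in order. If some bin has $f_i^\top Q_B^{-1}f_i>1$, insert $i$ into one such bin. Otherwise discard $i$.

An insertion at least doubles $\det Q_B$. Hence each bin receives at most $p\log_2(1+CN/\varepsilon)\le Ca$ indices, and there are at most $Ca^2=o(N)$ insertions in all. So $(N,2N]$ contains a run $s+1,\dots,s+L$ of discarded indices with $L\ge cN/a^2$.

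During this run the bins are fixed disjoint subsets of $\{1,\dots,s\}$. Let $s\le n\le2N$. By (i), one of these bins satisfies
$$\sum_{j\in B}\min\{1,(f_j^\top u_n)^2\}\le\tfrac12 .$$
The truncation at $1$ is then inactive, so $u_n^\top Q_Bu_n\le\varepsilon e^{2a}+\frac12=1$. Every $i$ in the run has $f_if_i^\top\preceq Q_B$. Therefore every index in the run is $n$-good for all $n\in[s,2N]$.

*Step 2: a time with small $d_n$.* Let $W_n=\sum_{s<i\le n}f_if_i^\top$ and $W=W_{s+L}$. Fix $\eta>0$ with $2pK^2\eta\log(1+1/\eta)\le\frac12$, and put $U_n=W_n+\eta W$.

For $s\le n<s+L$, Step 1 together with (ii) and (iii) gives $W_n\preceq KM_n$ and $W\preceq KLd_nM_n$. Thus
$$U_n\preceq K(1+\eta Ld_n)M_n .$$
Let $z_n=f_{n+1}^\top U_n^{-1}f_{n+1}$, with the inverse taken on the range of $W$. Since $f_{n+1}f_{n+1}^\top\preceq z_nU_n$, assumption (iii) yields
$$d_n\le K^2z_n(1+\eta Ld_n).\tag{4}$$
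Telescoping determinants on the range of $W$ gives
$$\prod_{n=s}^{s+L-1}(1+z_n)\le(1+1/\eta)^p .$$
As $L$ is large, some $n$ in this range has $z_n\le2p\log(1+1/\eta)/L$. For this $n$, (4) and the choice of $\eta$ give $d_n\le C/L\le Ca^2/N$.

Taking $N=2^j$, we obtain times $n_j\in[2^j,2^{j+1})$ with $d_{n_j}=o(n_j^{-1/3})$.

*Step 3: good indices stay good.* Let $n=n_j$ and $m=n_{j+1}\le4n$. Then $a_md_n\to0$ as $j\to\infty$. For large $j$, (ii) gives $M_n\preceq2KV_n$. So $V_n$ is positive definite, and by (iii),
$$f_if_i^\top\preceq2K^2d_nV_n\qquad\text{for every $n$-good }i.\tag{5}$$
Split $u_m^\top V_nu_m$ according to whether an index is $m$-good. The $m$-good terms sum to at most $a_m$. There are at most $a_m$ other terms, and (5) bounds each of them. Hence
$$u_m^\top V_nu_m\le a_m+2K^2d_na_m\,u_m^\top V_nu_m,$$
and so $u_m^\top V_nu_m\le2a_m$. By (5) again, every $n$-good $i$ satisfies $(f_i^\top u_m)^2\le4K^2d_na_m\le1$.

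Thus, for $j$ at least some $j_0$, every $n_j$-good index is $n_{j+1}$-good. Choose $p$ indices that are $n_{j_0}$-good and whose vectors form a basis. Summing (5) over this fixed basis gives $\lambda_{\min}(V_{n_j})\ge c/d_{n_j}$ for all $j\ge j_0$. For $n_j\le n<n_{j+1}$ we have $S_n\succeq V_{n_j}$ and $n\le 4n_j$, and the lemma follows. ∎

## 4. A likelihood bound and a design bound

Fix a compact interval $I_0=[s_-,s_+]\subset I$ containing all values $f(x)^\top\theta^*$. The next proof combines Wald's compactification [14], applied to the scalar predictor, with the standard method of Hellinger bracketing (see [15]).

**Lemma 2.** *For any predictable design in $\mathcal X$, almost surely, for all large $n$ and all $\theta\in\Theta$,*
$$\ell_n(\theta)+cD_n(\theta-\theta^*)\le C\log(1+n+|\theta|).$$
*Also, $\sup_{t\in I}q_t(Y_i)<\infty$ almost surely for each $i$.*

**Proof.** Let $\bar q_{z,\varepsilon}=\sup\{q_t:t\in I,\ |t-z|\le\varepsilon\}$, with $\sup\emptyset=0$. We first show that, with deterministic constants,
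$$\int\sqrt{q_s\bar q_{z,\varepsilon}}\,d\nu\le\exp\big(-c\min\{1,(z-s)^2\}+C\varepsilon\big)\tag{6}$$
for all $s\in I_0$, $z\in\mathbb R$ and $0<\varepsilon\le\varepsilon_0$.

*An envelope.* Let $Q=\sup_tq_t$. For $a>1$, each set $\{q_t>aq_s\}$ is empty or an open half-line, and has $q_s$-probability at most $1/a$. Half-lines with the same direction are nested, so $\{Q>aq_s\}$ has $q_s$-probability at most $2/a$. This proves the last assertion of the lemma and shows that $\int\sqrt{q_sQ}\,d\nu<\infty$. Since $q_s\le C(q_{s_-}+q_{s_+})$ for $s\in I_0$, the functions $\sqrt{q_sQ}$ have a common integrable majorant.

*The tails.* As $\log q_t(y)$ is concave in $\tau(t)$, the density $q_t$ has a pointwise limit $q_\infty$ as $t\uparrow\sup I$. Fatou's lemma gives $\int q_\infty\,d\nu\le1$. We cannot have $q_\infty=q_s$ almost everywhere, because convergence of $q_t(y)/q_s(y)$ to $1$ at two distinct points $y$ would force $\tau(t)\to\tau(s)$. Hence $\int\sqrt{q_sq_\infty}\,d\nu<1$.

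By dominated convergence, the functions
$$s\mapsto\int\Big(q_s\sup_{t\ge v}q_t\Big)^{1/2}d\nu$$
are continuous on $I_0$ and decrease to $\int\sqrt{q_sq_\infty}\,d\nu$ as $v\uparrow\sup I$. By compactness of $I_0$, one of them has maximum less than $1$. The same argument applies at $\inf I$. So there is a compact interval $I_1$ with $I_0\subset I_1\subset I$ such that (6) holds whenever $[z-\varepsilon,z+\varepsilon]$ misses $I_1$.

*The middle.* In the remaining case, for small $\varepsilon_0$, the interval $[z-\varepsilon,z+\varepsilon]$ lies in a fixed compact subinterval of $I$. We have
$$\sqrt{\bar q_{z,\varepsilon}}\le\sqrt{q_z}+\int_{z-\varepsilon}^{z+\varepsilon}|\partial_t\sqrt{q_t}|\,dt,\qquad\int(\partial_t\sqrt{q_t})^2d\nu=\frac{w(t)}4 .$$
The Cauchy–Schwarz inequality therefore gives
$$\int\sqrt{q_s\bar q_{z,\varepsilon}}\,d\nu\le\int\sqrt{q_sq_z}\,d\nu+\varepsilon\max_{|t-z|\le\varepsilon}\sqrt{w(t)}.\tag{7}$$
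Since $b''$ and $\tau'$ are bounded away from zero on compact sets,
$$\int\sqrt{q_sq_z}\,d\nu=\exp\Big\{b\Big(\frac{\tau(s)+\tau(z)}2\Big)-\frac{b(\tau(s))+b(\tau(z))}2\Big\}\le e^{-c(z-s)^2}.$$
This proves (6).

*A grid.* Put $\varepsilon_n=\sqrt p\,\max|f|/n$. For $k\in\mathbb Z^p$ and $n$ so large that $\varepsilon_n\le\varepsilon_0$, define
$$Z_{n,k}=e^{cD_n(k/n-\theta^*)}\prod_{i\le n}\left(\frac{\bar q_{f_i^\top k/n,\,\varepsilon_n}(Y_i)}{q_{f_i^\top\theta^*}(Y_i)}\right)^{1/2}.$$
Successive conditioning and (6) give $EZ_{n,k}\le e^{Cn\varepsilon_n}$, which is a constant. Hence $\sum_{n,k}n^{-2}(1+|k|)^{-p-1}Z_{n,k}$ is almost surely finite, and so $Z_{n,k}\le Cn^2(1+|k|)^{p+1}$ for all these $n,k$.

Given $\theta$, choose $k$ with $|\theta-k/n|\le\sqrt p/n$. The function $\min\{1,t^2\}$ is $2$-Lipschitz, so
$$\tfrac12\ell_n(\theta)+cD_n(\theta-\theta^*)\le\log Z_{n,k}+2cn\varepsilon_n\le C\log(1+n+|\theta|).\qquad∎$$

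The next lemma is a short quantitative version of the design results of [5] for this model class.

**Lemma 3.** *Suppose (1) is run with a sequence $\theta_n$ in a compact subset of $\Theta$. Let*
$$\delta_n=\max_x\big|\log w(f(x)^\top\theta_n)-\log w(f(x)^\top\theta^*)\big|.$$
*Then, for large $n$,*
$$\lambda_{\min}(S_n)\ge cn,\qquad 1-\mathrm{eff}_n\le\frac1n\Big(C\log n+4\sum_{i=n_0}^n\delta_i\Big).$$
*If $\theta_n\to\theta^*$, then $M_n(\theta^*)/n$ and $M_n(\theta_n)/n$ tend to $M_*$.*

**Proof.** Put $H_n=M_n(\theta^*)$, $g_n=n\,\mathrm{eff}_n$ and $z_n=w(f_{n+1}^\top\theta^*)f_{n+1}^\top H_n^{-1}f_{n+1}$. The criteria in (1) at $\theta_n$ and at $\theta^*$ differ by a factor of at most $e^{2\delta_n}$. Averaging over a D-optimal design and using the arithmetic–geometric mean inequality,
$$z_n\ge e^{-4\delta_n}\operatorname{tr}(H_n^{-1}M_*)\ge e^{-4\delta_n}p/g_n .$$
Now $g_{n+1}=g_n(1+z_n)^{1/p}$, and $(1+x)^{1/p}\ge1+x/(p(1+x))$ for $x\ge0$. Therefore
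$$g_{n+1}-g_n\ge\frac{e^{-4\delta_n}}{1+p/g_n}.$$
Since $\delta_n$ is bounded, $g_n\ge cn$. Since $\lambda_{\max}(H_n)\le Cn$, it follows that $\lambda_{\min}(H_n)\ge cn$, and the same holds for $S_n$. The display now gives $g_{n+1}-g_n\ge1-4\delta_n-C/n$, and summing proves the efficiency bound.

If $\theta_n\to\theta^*$, then $\delta_n\to0$ and $\mathrm{eff}_n\to1$. The set of normalized information matrices at $\theta^*$ is compact, and $M_*$ is the unique maximizer of the determinant on it. So $H_n/n\to M_*$, and then also $M_n(\theta_n)/n\to M_*$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** *Consistency.* Choose $r\in(0,1]$ such that the closed $r$-neighbourhood of $I_0$ lies in $I$. Choose $K$ such that $1/K\le w\le K$ on that neighbourhood. We apply Lemma 1 with
$$u_n=(\theta_n-\theta^*)/r,\qquad M_n=M_n(\theta_n),\qquad d_n=\text{the maximum in (1)}.$$
Lemma 2 and (2) give $D_n(u_n)=o(n^{1/3})$. Taking running maxima, we obtain a sequence $a_n$ satisfying (i).

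At an $n$-good index, the weight $w(f_i^\top\theta_n)$ lies in $[1/K,K]$. This gives (iii) and $V_n\preceq KM_n$. At every index, the definition of $d_n$ gives
$$w(f_i^\top\theta_n)f_if_i^\top\preceq d_nM_n .$$
At most $a_n$ indices $i\le n$ are not $n$-good, so the second part of (ii) holds too.

Lemma 1 and (3) now give $u_n\to0$. Lemma 3 then gives $M_n(\theta_n)/n\to M_*$ and $\lambda_{\min}(S_n)\ge cn$.

*Rates.* If $\ell_n(\theta_n)\ge-O(\log n)$, Lemma 2 and (3) give $n|\theta_n-\theta^*|^2=O(\log n)$. If $G$ is $C^2$, then $w$ is $C^1$, so $\delta_n=O(|\theta_n-\theta^*|)$. Lemma 3 gives the rate for $\mathrm{eff}_n$.

*Normality.* This step is standard and follows [5]. The score
$$\nabla\ell_n(\theta^*)=\sum_{i\le n}\big(Y_i-G(f_i^\top\theta^*)\big)\tau'(f_i^\top\theta^*)f_i$$
is a martingale with predictable covariance $M_n(\theta^*)$. Its increments have uniformly bounded conditional fourth moments, so the conditional Lindeberg condition holds. The martingale central limit theorem [8, Corollary 3.1] gives $n^{-1/2}\nabla\ell_n(\theta^*)\Rightarrow N(0,M_*)$. Moreover,
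$$\nabla^2\ell_n(\theta)=-M_n(\theta)+\sum_{i\le n}\big(Y_i-G(f_i^\top\theta)\big)\tau''(f_i^\top\theta)f_if_i^\top .$$
By the martingale strong law, the last sum is $o(n)$ at $\theta^*$, and $\sum_{i\le n}|Y_i|=O(n)$. Uniform continuity on compact sets then gives $n^{-1}\nabla^2\ell_n\to-M_*$ uniformly on the segment from $\theta^*$ to $\theta_n$. Integrating along that segment,
$$n^{-1/2}\big(\nabla\ell_n(\theta^*)-\nabla\ell_n(\theta_n)\big)=(M_*+o(1))\sqrt n(\theta_n-\theta^*),$$
which proves the limit law.

*The two cases.* In (a), the sets $\Theta_n$ eventually contain a fixed neighbourhood of $\theta^*$. So $\ell_n(\theta_n)\ge0$ eventually, (2) holds, and by consistency $\nabla\ell_n(\theta_n)=0$ eventually.

In (b), $\ell_n(\theta_n)\ge\rho|\theta_n|^2-\rho|\theta^*|^2$. Lemma 2 gives $|\theta_n|^2=O(\log n)$, so (2) holds. By consistency, $\nabla\ell_n(\theta_n)=2\rho\theta_n=O(1)$. ∎

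**Proof of Theorem 2.** Let $T\ge n_0$ be the first time of overlap. On $\{T=\infty\}$, Lemma 3 gives $\lambda_{\min}(S_n)\ge cn$. By Lemma 2 and (3), $\ell_n$ is then eventually negative on a fixed small sphere around $\theta^*$. But $\ell_n(\theta^*)=0$, and $\ell_n$ is nondecreasing along a separating direction. So $T<\infty$ almost surely.

We claim that
$$\ell_T(\theta)/\log|\theta|\to-\infty\qquad\text{as }|\theta|\to\infty\text{ in }\Theta.\tag{8}$$
It suffices to consider sequences along which $\theta/|\theta|\to v$. By overlap, some $i\le T$ has $f_i^\top v>0$ with $Y_i$ not pointing right, or the symmetric situation occurs. In the first case $f_i^\top\theta\ge c|\theta|$ eventually, so $\sup I=\infty$ and (T) applies to the $i$th term of $\ell_T$. The second case is the same. All other terms are bounded above, by Lemma 2. This proves (8).

It follows that $\sup\ell_n$ is finite for $n\ge T$, and is attained if $I=\mathbb R$.

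Apply Lemma 2 to the observations after time $m$, for all integers $m$ simultaneously, and take $m=T$. For large $n$, every $\theta$ with $\ell_n(\theta)\ge-1$ satisfies
$$-1\le\ell_T(\theta)+C\log(1+n+|\theta|).$$
By (8), $\log(1+|\theta|)=O(\log n)$ uniformly over these $\theta$. Hence (2) holds, so $\theta_n\to\theta^*$ and $\lambda_{\min}(S_n)\ge cn$.

By Lemma 2 and (3), the whole set $\{\ell_n\ge-1\}$ shrinks to $\theta^*$. So for large $n$ the maximum is attained and $\nabla\ell_n(\theta_n)=0$. Theorem 1 completes the proof. ∎

## 6. Proof of Theorem 3

We apply Lemma 1 to the design points in a fixed interval, after showing that the other points have little influence.

The MLE and rule (1) are equivariant under affine changes of $x$, so we may assume $\theta^*=(0,1)$. Call a step $n\ge T$ with $\beta_n\ne0$ a *Wynn step*. The steps with $\beta_n=0$ produce geometrically growing points. Hence, also after the change of variable, the points not chosen by Wynn steps have two properties: finitely many lie in any bounded set, and a uniformly bounded number lie in any set $\{R<|x|\le2R\}$ with $R\ge1$.

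Write $t_{ni}=\alpha_n+\beta_nx_i$ and $M_n=M_n(\theta_n)$.

*Step 1: the shape of the criterion.* Let $\beta\ne0$ and let $M$ be positive definite. Regard $\phi=w(t)f(x)^\top M^{-1}f(x)$ as a function of $t=\alpha+\beta x$. Since $f(x)$ is affine in $t$, the triangle inequality gives
$$\phi(t)\le Cw(t)(1+t^2)\max\{\phi(0),\phi(1)\},\tag{9}$$
with $C$ depending only on $G$. So at a Wynn step the maximum $d_n$ in (1) is attained. Moreover, for a constant $C_0\ge1$ depending only on $G$,
$$w(t_{ni})f_if_i^\top\preceq\frac{C_0d_n}{1+|t_{ni}|}M_n\quad\text{for all }i,\qquad|\alpha_n+\beta_nx_{n+1}|\le C_0.\tag{10}$$
Likewise, at $\theta^*$ the criterion is always maximized in $[-C_0,C_0]$. By the Kiefer–Wolfowitz equivalence theorem, a design is D-optimal exactly when the maximum of its normalized criterion is $p$. So $M_*$ exists for $\mathcal X=\mathbb R$, and it is also the optimal matrix for every compact interval containing $[-C_0,C_0]$.

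*Step 2: a likelihood bound in terms of an effective sample size.* Put
$$\sigma_n=\sum_{i\le n}\frac1{1+|x_i|},\qquad N_n=\lceil\sigma_n\rceil+2,\qquad\Lambda_n=\log N_n,$$
and let $h(s,t)=1-\sum_{y=0}^1\sqrt{q_s(y)q_t(y)}$. Since $w$ is bounded, $h$ is Lipschitz in $t$, uniformly in $s$. Also, (7) gives, for all real $s$ and $z$,
$$\sum_y\sqrt{q_s(y)\bar q_{z,\varepsilon}(y)}\le e^{-h(s,z)+C\varepsilon}.$$

Fix $m\ge0$. For an integer $N\ge3$, the set $\mathcal A_N=\{i>m:\sigma_i\le N,\ |x_i|\le N\}$ is predictable and has at most $2N^2$ elements. For $k\in\mathbb Z^2$, put $z_i=f_i^\top k/N^3$ and $\varepsilon=N^{-2}$. Then
$$\prod_{i\in\mathcal A_N,\ i\le n}\Big(\frac{\bar q_{z_i,\varepsilon}(Y_i)}{q_{x_i}(Y_i)}\Big)^{1/2}e^{h(x_i,z_i)-C\varepsilon}$$
is a nonnegative supermartingale in $n$, starting at $1$. By the maximal inequality [4], its supremum exceeds $N^2(1+|k|)^3$ with probability at most $N^{-2}(1+|k|)^{-3}$. By the Borel–Cantelli lemma, almost surely all these suprema are at most $CN^2(1+|k|)^3$.

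Rounding $\theta$ to the nearest point $k/N^3$ changes $f_i^\top\theta$ by at most $\varepsilon$ for $i\in\mathcal A_N$. Hence, almost surely, for all $n$, $N$ and $\theta$,
$$\sum_{i\in\mathcal A_N,\ i\le n}\Big[\log\frac{q_{f_i^\top\theta}(Y_i)}{q_{x_i}(Y_i)}+2h(x_i,f_i^\top\theta)\Big]\le C\log(N+|\theta|).\tag{11}$$

Next let $\mathcal B_N=\{i:\sigma_i\le N,\ |x_i|>N\}$. By log-concavity the tails of $G$ decay at least exponentially, so the entropy of $q_x$ is $O(|x|^{-4})$. Therefore
$$E\sum_{i\in\mathcal B_N}-\log q_{x_i}(Y_i)\le CN^{-3}E\sum_{i\in\mathcal B_N}\frac1{1+|x_i|}\le CN^{-2}.$$
So the sums $\sum_{i\in\mathcal B_N}-\log q_{x_i}(Y_i)$ are almost surely bounded in $N$.

We also have $\log q_t(y)\le-\min\{G(t),1-G(t)\}$. Finally, overlap and concavity give $\ell_T(\theta)\le C-c|\theta|$. Combine these facts with (11), taking $m=T$ and $N=N_n$. Since $\ell_n(\theta_n)\ge0$,
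$$c|\theta_n|+\sum_{\substack{T<i\le n\\|x_i|\le N_n}}h(x_i,t_{ni})+\sum_{\substack{T<i\le n\\|x_i|>N_n}}\min\{G(t_{ni}),1-G(t_{ni})\}\le C\log(N_n+|\theta_n|).\tag{12}$$
It follows that $|\theta_n|\le C\Lambda_n$, and that the right side of (12) is at most $C\Lambda_n$. Since $h(s,t)\ge c(G(s)-G(t))^2$, we obtain, for every $R>0$ and $n\ge T$,
$$\#\{i\le n:|x_i|>R+1,\ |t_{ni}|\le R\}\le C_R\Lambda_n.\tag{13}$$

*Step 3: $\sigma_n\to\infty$.* Otherwise $\Lambda_n$ and $\theta_n$ are bounded, while $|x_n|\to\infty$. By (10), $\beta_n\to0$. With $R=1+\sup_n|\alpha_n|$, every fixed $i$ then has $|t_{ni}|\le R$ for large $n$. The left side of (13) tends to infinity, which is a contradiction.

Put $A=C_0+2$, and call $i$ *central* if $|x_i|\le A$. Since $N_n\ge A$ for large $n$, (12) gives
$$\sum_{i\le n,\ i\text{ central}}\min\{1,(t_{ni}-x_i)^2\}\le C\Lambda_n.\tag{14}$$

*Step 4: few points at each noncentral scale.* We show that each shell $\{2^kA<|x|\le2^{k+1}A\}$, $k\ge0$, contains at most $C\Lambda_n^2$ of the points $x_1,\dots,x_n$, uniformly in $k$.

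If a Wynn step $m<n$ lands in this shell, (10) gives $|\beta_m|\le C_1\Lambda_n2^{-k}$. Divide the shell into $O(\Lambda_n)$ intervals of length at most $2^k/(C_1\Lambda_n)$. Every earlier point $x_i$ in the interval containing $x_{m+1}$ has $|t_{mi}|\le C_0+1$. By (13), there are at most $C\Lambda_n$ such points. Apply this to the last Wynn step landing in each interval, and add the boundedly many points not chosen by Wynn steps. This proves the bound.

Let $\kappa_n$ be the number of central indices up to $n$. Summing over the shells gives $\sigma_n\le\kappa_n+C\Lambda_n^2$. Hence $\kappa_n\to\infty$ and $\Lambda_n=O(\log\kappa_n)$.

*Step 5: the influence of noncentral points.* At every sufficiently late Wynn step,
$$\sum_{i\le n,\ i\text{ noncentral}}\frac1{1+|t_{ni}|}\le C\Lambda_n^3.\tag{15}$$
To see this, put $\rho=\max\{1,|\alpha_n|\}\le C\Lambda_n$ and split the sum into three parts.

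* If $|\beta_nx_i|\ge2\rho$, then $|t_{ni}|\ge|\beta_nx_i|/2$. By Step 4 and a geometric series, these terms contribute $O(\Lambda_n^2)$.
* The points with $1\le|\beta_nx_i|<2\rho$ occupy $O(\Lambda_n)$ shells, so they contribute $O(\Lambda_n^3)$.
* If some noncentral point has $|\beta_nx_i|<1$, then $|\beta_n|<1/A$. By (14), some central $j\le n$ has $|t_{nj}|\le A+1$, so $|\alpha_n|\le A+2$. All points in this part therefore have $|t_{ni}|\le A+3$. Those with $|x_i|>A+4$ number $O(\Lambda_n)$ by (13), and the others number $O(\Lambda_n^2)$ by Step 4.

*Step 6: conclusion.* Apply Lemma 1 to the subsequence of central vectors $f_i$. For large $j$, let $n+1$ be the $(j+1)$st central index. Then $n$ is a Wynn step and $\kappa_n=j$. As the $j$th data in the lemma, take $\theta_n-\theta^*$, $M_n$ and $d_n$, with $a_j=C\log^3(2+j)$.

Assumption (i) follows from (14) and $|\theta_n|\le C\Lambda_n$. Assumptions (ii) and (iii) follow as in Theorem 1, because by (10) and (15) the noncentral terms of $M_n$ sum to at most $C\Lambda_n^3d_nM_n$.

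So the smallest eigenvalue of $\sum_{i\le n,\ i\text{ central}}f_if_i^\top$ grows faster than $\kappa_n^{1/3}$. By (3) and (14), $\theta_n\to\theta^*$ along the full sequence. In particular $\beta_n\to1$, and (10) shows that all but finitely many indices are central.

On each path, Lemma 3 now applies from some time on, with a compact interval containing $[-C_0,C_0]$ and all design points. Together with (14), it gives both rates and convergence to $M_*$. The normality proof of Theorem 1 applies to the central terms, which are selected predictably. The finitely many other terms are negligible. ∎

## 7. Proof of Theorem 4

We construct an event on which the algorithm always samples inside the gap between the observed zeros and ones, while the MLE treats one initial observation as an outlier.

Let $G$ be a smooth distribution function with $G'>0$, $G(-t)=1-G(t)$, and $1-G(t)=1/\log t$ for $t\ge e^3$. Then $t^2w(t)\to0$ as $|t|\to\infty$. By (9), there is $t_1\ge e^3$ such that $|f_{n+1}^\top\theta_n|\le t_1$ whenever the fitted predictor takes the values $0$ and $1$ on $\mathcal X$. Put $t_2=2t_1+2$.

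The starting design is $x_1=2$, followed by $m$ copies of the pair $(-1,1)$. Thus $n_0=2m+1$. The integer $m$ will be large, and the constants $C$ below do not depend on it. Let $\mathcal E$ be the event that:

* $Y_1=0$, the initial responses at $-1$ are all $0$, and those at $1$ are all $1$;
* for every $n>n_0$, the last $\lceil n^{1/4}\rceil$ responses up to time $n$ are not all equal.

The conditional success probabilities lie in $[\delta,1-\delta]$ for some $\delta>0$, and $\sum_n(1-\delta)^{n^{1/4}}<\infty$. Prescribe the initial responses, then prescribe alternating responses for a sufficiently long finite time, and apply a union bound afterwards. This shows that $P(\mathcal E)>0$. We work on $\mathcal E$.

Define the margins $\mu_i(\theta)=(2Y_i-1)f_i^\top\theta$. The negative log-likelihood is $\sum_{i\le n}\psi(\mu_i(\theta))$, where $\psi=-\log G$ is positive and decreasing. For $t\ge e^3$,
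$$\psi(t)\le\frac2{\log t},\qquad t|\psi'(t)|\ge\frac1{\log^2t},\qquad\psi(-t)=\log\log t.\tag{16}$$
The initial data overlap, so the negative log-likelihood tends to infinity with $|\theta|$. Its minimum $\gamma_n$ is therefore attained for every $n\ge n_0$. Evaluating at $(0,e^m)$ gives $\gamma_{n_0}\le C+\log m$.

We prove by induction the statement
$$(\mathrm P_n)\qquad\mu_i(\theta_n)\ge t_2\quad\text{for all }2\le i\le n.$$
First we derive three consequences of $(\mathrm P_n)$. Write $\theta_n=(\alpha_n,\beta_n)$ and $z=\alpha_n+2\beta_n$. The margins at $\pm1$ give $|\alpha_n|<\beta_n$ and $z\ge t_2$. Hence $\beta_n\le z\le3\beta_n$, and all margins are at most $3z$.

(a) Since $|f_{n+1}^\top\theta_n|\le t_1$, the point $x_{n+1}$ lies strictly to the right of all zeros and strictly to the left of all ones among observations $2,\dots,n$.

(b) The likelihood at $s\theta_n$ is stationary in $s$ at $s=1$. By (16),
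$$\frac1{\log z}=\sum_{i=2}^n\mu_i|\psi'(\mu_i)|\ge\frac{n-1}{\log^2(3z)}\ge\frac{n-1}{4\log^2z}.$$
Thus $\log z\ge(n-1)/4$.

(c) We have $\gamma_{n+1}-\gamma_n\le C/\sqrt n$. To see this, use the predictor
$$x\mapsto e^{\sqrt n}\big(\alpha_n+\beta_nx+(2Y_{n+1}-1)(t_1+1)\big).$$
It does not decrease the margins of observations $2,\dots,n$. The new observation has margin at least $e^{\sqrt n}$, so it costs at most $2/\sqrt n$. By (b), the cost of observation $1$ increases by at most
$$\log\log(2e^{\sqrt n}z)-\log\log z\le C/\sqrt n .$$

Now let $n\ge n_0$, and assume $(\mathrm P_k)$ for $n_0\le k<n$. For $y\in\{0,1\}$, let $j=j_y$ be the last index up to $n$ with $Y_j=y$. On $\mathcal E$ we have $n-j\le n^{1/4}$.

If $j>n_0$, the first $j-1$ observations cost at least $\gamma_{j-1}$ at $\theta_n$. So (c) gives
$$\psi(\mu_j(\theta_n))\le\gamma_n-\gamma_{j-1}\le Cn^{-1/4}\le Cm^{-1/4}.$$
If $j\le n_0$, then observation $j$ has $m$ identical copies, and $n-n_0\le n^{1/4}$. So (c) gives
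$$\psi(\mu_j(\theta_n))\le\gamma_n/m\le(C+\log m)/m .$$
For large $m$, both bounds are less than $\psi(t_2)$. Hence $\mu_{j_0}(\theta_n)$ and $\mu_{j_1}(\theta_n)$ are at least $t_2$.

By (a) at the earlier times, $x_{j_0}$ is the rightmost zero and $x_{j_1}$ is the leftmost one among observations $2,\dots,n$, and $x_{j_0}<x_{j_1}$. So $\beta_n>0$, and all margins with $2\le i\le n$ are at least $t_2$. This proves $(\mathrm P_n)$.

Finally, (b) gives $|\theta_n|\ge\beta_n\ge e^{(n-1)/4}/3$ for all $n\ge n_0$ on $\mathcal E$. ∎
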